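# The fermion signal of a new Higgs minimum to all orders in fermion loops

Claude

*Autonomous unpublished manuscript*

## Abstract

If the Higgs field occupied a high-scale minimum during inflation, a derivative coupling to the inflaton would produce Standard Model fermions copiously and generate non-Gaussianity. The bispectrum is now known exactly at one loop. That approximation fails where the signal is largest, because the same fermions source an order-one part of the power spectrum. We sum the fermion loops at leading order in $H/\lambda$, where $\lambda$ is the chemical potential, and to all orders in $m^2/\lambda H$. The result is a local, covariant influence functional, equivalent to a nonlinear stochastic equation for the inflaton. It gives the power spectrum in closed form, and the bispectrum as explicit integrals, at arbitrary backreaction. At weak friction it gives every connected $n$-point function in elementary form. The bispectrum saturates. Its leading equilateral amplitude obeys $|f_{\rm NL}|\le 23\,(\lambda/\Lambda)^{1/2}$, with $\Lambda$ the scale of the coupling, and the $b$ and $\tau$ can nearly reach this value.

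## 1 Introduction and summary

The measured Higgs and top masses suggest that the Higgs potential has a second minimum at a large field value $v_{\rm UV}$. Hook, Huang and Racco [1] proposed a way to see it. If the Higgs sat there during inflation, some fermion masses $m_f=y_fv_{\rm UV}/\sqrt2$ would lie near the Hubble rate $H$. The coupling

$$
\mathcal L\supset-\frac{\partial_\mu\phi}{\Lambda}\,\bar f\gamma^\mu\gamma_5f \tag{1.1}
$$

supplies a chemical potential $\lambda=\dot\phi_0/\Lambda$, which enhances their production [2,3]. For $\tilde\lambda\equiv\lambda/H\simeq60$, Ref. [1] estimated an oscillating squeezed bispectrum with $f_{\rm NL}$ up to $100$.

The one-loop problem has since been solved. The squeezed oscillation is orders of magnitude smaller than first estimated [4,5]. Liu et al. [6] computed the full triangle numerically and found a much larger total bispectrum, $|f_{\rm NL}|\lesssim10$ for $\tilde\lambda\le40$. It is proportional to the third cumulant of the fermion occupation number. You et al. [7] obtained an exact representation, derived the smooth shape at large $\tilde\lambda$, and explained it by Bernoulli statistics.

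This one-loop amplitude grows as $\tilde\lambda^6$ and is linear in the number of species. Ref. [6] left open what happens at larger $\tilde\lambda$, where the power spectrum may need non-perturbative corrections, and whether perturbation theory survives colour and flavour multiplicities. The scenario of Ref. [1] lies in this region.

In this paper we solve the theory there. We integrate out the fermions in a general inhomogeneous inflaton background and obtain the local functional (2.2). Its main consequences are the power spectrum (3.2), the $n$-point functions (3.3), and

$$
f_{\rm NL}\simeq1.29\,\tilde\lambda\,s(1-s)\,\frac{K_3}{K_2},\qquad |f_{\rm NL}|\le23\left(\frac\lambda\Lambda\right)^{1/2}. \tag{1.2}
$$

Here $s$ is the fraction of the observed power sourced by the fermions, and the cumulant ratio satisfies $|K_3/K_2|\le1$. For a quark at $\tilde\lambda=60$, Eq. (1.2) is about thirty times smaller than the one-loop value.

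Our tools are the Landau–Zener formula [8], its phase-space version [9], and the determinant method of counting statistics [10], which was applied to Schwinger pairs in [11]. Inflaton equations with friction and noise were developed in [12–14], and Poissonian $n$-point functions in [15]. Adshead et al. [3] noted that fermions can dominate both the friction and the power spectrum. Their estimate of the latter grows only logarithmically with $\lambda$, whereas the term found here grows as a power. The new results are the functional itself and what follows from it beyond the one-loop bispectrum.

Section 2 presents the stochastic equation and its regime of validity. Section 3 obtains the correlators, and Section 4 applies them to the Higgs minimum. Appendix A derives the functional, Appendix B evaluates the integrals, and Appendix C treats higher loops and cross-checks.

## 2 Inflaton and fermion dynamics in the new minimum

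### 2.1 The fermions during inflation

A fermion mode of one helicity has an avoided level crossing when its physical momentum redshifts through $\lambda$. The crossing is short compared with a Hubble time. The mode flips chirality there with probability

$$
q_f=1-e^{-w_f},\qquad w_f=\frac{\pi m_f^2}{\lambda H}. \tag{2.1}
$$

Each flip gives the inflaton a localized kick.

Let $\phi_\pm$ be the inflaton on the two Schwinger–Keldysh branches, $\phi$ their average, and $\chi=2(\phi_+-\phi_-)/\Lambda$. Appendix A shows that, at leading order in $1/\tilde\lambda$, the fermions contribute

$$
\boxed{\;iS_{\rm IF}=\sum_fN_f\int dV\,\frac{b^2}{2\pi^2}\int\frac{d\Omega_n}{4\pi}\;\sigma\,\ln\!\Big[e^{-\pi m_f^2/\sigma}+\big(1-e^{-\pi m_f^2/\sigma}\big)e^{-i\chi}\Big]\;} \tag{2.2}
$$

with

$$
b^2=\frac{(\nabla\phi)^2}{\Lambda^2},\qquad \sigma=\frac{(u^\mu u^\nu-n^\mu n^\nu)\nabla_\mu\nabla_\nu\phi}{\Lambda}. \tag{2.3}
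$$

The signature is $(+,-,-,-)$ and $dV$ is the invariant four-volume. The unit vector $u$ points along $\nabla\phi$, and $n$ runs over the unit vectors orthogonal to $u$. The multiplicity $N_f$ is $3$ for a quark, $1$ for a charged lepton and $1/2$ for a Majorana fermion. On the background, $b=\lambda$ and $\sigma=\lambda H$.

### 2.2 The inflaton equation of motion

The sum of (2.2) and the inflaton action is the generating functional of the stochastic equation

$$
\Box\phi+V'(\phi)=-\frac2\Lambda\,\mathcal N. \tag{2.4}
$$

The density of flips $\mathcal N$ has local cumulants, which are the Taylor coefficients of (2.2) in $-i\chi$.

From now on we set $H=1$ and write $\phi=\dot\phi_0(t+\varpi)$, so that $\zeta=-\varpi$ at late times. We define

$$
g=\frac{\lambda^2}{\pi^2\Lambda^2},\qquad n_0=\frac{\tilde\lambda^3}{2\pi^2},\qquad \sum_{n\ge1}K_n\frac{z^n}{n!}=\sum_fN_f\ln(1-q_f+q_fe^z). \tag{2.5}
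$$

In particular, $K_1=\sum N_fq_f$, $K_2=\sum N_fq_f(1-q_f)$ and $K_3=\sum N_fq_f(1-q_f)(1-2q_f)$. We also need

$$
W=\sum_fN_fw_fe^{-w_f},\qquad A=K_1-W\ge0,\qquad E=\sum_fN_fw_f^2e^{-w_f}. \tag{2.6}
$$

**Background.** The mean of (2.4) gives $(3+gK_1)\dot\phi_0=-V'$.

**Fluctuations.** Expanding (2.4), as detailed in Appendix B.1, we find

$$
\ddot\varpi+(3+\gamma)\dot\varpi-c_s^2\,\partial^2\varpi=-\frac gZ\big(\xi+\mathcal Q[\varpi]+\dots\big), \tag{2.7}
$$

$$
Z=1+gA,\qquad c_s^2=\frac{1+gA/3}{1+gA},\qquad \gamma=\frac{2gW}{1+gA}. \tag{2.8}
$$

Here $\partial_i$ is the physical gradient and $\mathcal Q$ is quadratic in $\varpi$. The white noise $\xi$ has $n$-th cumulant $K_n/n_0^{\,n-1}$ per unit four-volume on the background.

Since $\gamma\ge0$ and $1/3<c_s^2\le1$, these fluctuations are stable and subluminal at any backreaction.

### 2.3 Summary of the regime of validity

1. We take $\tilde\lambda\to\infty$ at fixed $w_f$. The derivation is a matched asymptotic expansion, with relative corrections of order $\tilde\lambda^{-1/2}$ up to logarithms. We do not give rigorous error bounds.
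2. We take $g\ll1$, which follows from $\lambda\lesssim\Lambda$. The backreaction parameter $g\sum N_f$ can have any fixed value.
3. As in the one-loop calculations, we use a fixed de Sitter metric and constant fermion masses. We neglect $V''$ and the exchange of gauge and Higgs bosons.
4. The interaction is switched on adiabatically, and $\tilde\lambda\to\infty$ is taken before the switching is removed. This selects the smooth part of each correlator and omits terms that oscillate with frequency $\sim\tilde\lambda$ in momentum ratios. For the bispectrum at small mass those terms are smaller by $\tilde\lambda^{-2}$ [7]. We do not compute them for $n\ge4$.

## 3 Non-Gaussian signature

### 3.1 How to estimate $f_{\rm NL}$

We use the conventions

$$
\langle\zeta^2\rangle'=\frac{2\pi^2\mathcal P}{k^3},\qquad \langle\zeta^3\rangle'=\frac{(2\pi)^4\mathcal P^2}{(k_1k_2k_3)^2}\,S,\qquad f_{\rm NL}=\frac{10}9S(k,k,k), \tag{3.1}
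$$

where the prime removes the momentum delta function and $\mathcal P=2.1\times10^{-9}$. We write $\mathcal P=\mathcal P_{\rm vac}+s\mathcal P$.

One flip shifts $\zeta$ in its Hubble patch by $\delta\sim1/(\Lambda\dot\phi_0)\sim\tilde\lambda\,\mathcal P_{\rm vac}$. There are $n_0$ independent trials per Hubble four-volume. The sourced variance is therefore $s\mathcal P\sim n_0K_2\delta^2$, and the third cumulant is $\sim n_0K_3\delta^3$. Eliminating $n_0$ gives $f_{\rm NL}\sim\tilde\lambda\,s(1-s)K_3/K_2$.

Adding flips first raises the skewness. Once they dominate the variance, the central limit theorem lowers it again.

### 3.2 Outline of the calculation

**Power spectrum.** The retarded solution of (2.7) is a Bessel function of order $\nu=(3+\gamma)/2$. Integrating its square (Appendix B.2) gives

$$
\boxed{\;\mathcal P=\frac{g}{4\tilde\lambda^4Zc_s^3}\left[1+\frac{g\tilde\lambda K_2}{Z}\,M(\nu)\right],\qquad M(\nu)=\frac{2\sqrt\pi\,\Gamma(\nu)^2\,\Gamma(2\nu-2)}{\Gamma(\nu-\frac12)^2\,\Gamma(2\nu-\frac12)}\;} \tag{3.2}
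$$

with $M(3/2)=2\pi/3$.

The first term is the usual vacuum spectrum, $\mathcal P_{\rm vac}=1/(4\pi^2\dot\phi_0^2Zc_s^3)$. It matters only when $gK_2/Z=O(1/\tilde\lambda)$, and then $\gamma=O(1/\tilde\lambda)$, so it needs no friction correction. We keep $Z$ and $c_s$ in it to allow for species with $\sqrt\lambda\ll m_f\ll\lambda$, which act conservatively (Appendix C).

The sourced term is larger than the friction by a factor $\tilde\lambda$. This is why the one-loop bispectrum fails while the background is still barely perturbed. In the opposite limit $gA\gg1$, the scale $\Lambda$ drops out and $\mathcal P\to3^{3/2}K_2\,M(\tfrac32+\tfrac WA)/(4A^2\tilde\lambda^3)$.

**All $n$-point functions.** For $gK_2/Z=O(1/\tilde\lambda)$, the leading connected correlator has a single noise vertex. Appendix B.3 gives

$$
\boxed{\;\langle\zeta_{\mathbf k_1}\cdots\zeta_{\mathbf k_n}\rangle'_c=12\pi s\mathcal P\,\big[8\pi^2\tilde\lambda(1-s)\mathcal P\big]^{n-2}\,\frac{K_n}{K_2}\,\frac{I_n}{(k_1\cdots k_n)^3}\;} \tag{3.3}
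$$

for $n\ge3$, where

$$
I_n=\int_0^\infty\frac{d\eta}{\eta^4}\prod_{j=1}^n\big(\sin k_j\eta-k_j\eta\cos k_j\eta\big). \tag{3.4}
$$

Every $I_n$ is elementary, and is given in (B.9). For $n=3$, with $k_t=k_1+k_2+k_3$,

$$
I_3=\frac{k_1k_2k_3}3-\frac1{12}\sum_{\rm cyc}(k_1^3+k_2^3-k_3^3)\ln\frac{k_1+k_2-k_3}{k_t}. \tag{3.5}
$$

This is the shape found at one loop in [7]. The resummation preserves it and changes its amplitude to

$$
S=\frac6\pi\,\tilde\lambda\,s(1-s)\,\frac{K_3}{K_2}\,\frac{I_3}{k_1k_2k_3}. \tag{3.6}
$$

For $n=4$, with $k_1\ge k_2\ge k_3\ge k_4$ and away from folded configurations,

$$
I_4=\begin{cases}\dfrac\pi{12}\,k_4^3, & k_1+k_4<k_2+k_3,\\[2mm] \dfrac\pi{24}\,(k_2^3+k_3^3+k_4^3-k_1^3), & k_1+k_4>k_2+k_3.\end{cases} \tag{3.7}
$$

Its coefficient is $K_4=\sum N_fq_f(1-q_f)[1-6q_f(1-q_f)]$.

The $I_n$ are singular on folded configurations, $\sum_j\pm k_j=0$. Those configurations probe times at which the inflaton resolves the crossing, and (3.3) does not apply there.

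### 3.3 Finite friction

When $gK_2$ is of order one, the noise dominates the power spectrum and two more cubic vertices compete with $K_3$. One is the nonlinear response $\mathcal Q$. The other is the modulation $\delta\mathcal K_2[\varpi]$ of the noise variance. Both are fixed by (2.2) and are given in (B.3) and (B.4).

Let $\eta=-\tau$ be minus the conformal time. Let $R_k(\eta)$ be the response function (B.6), and $F_k(\eta)=\langle\varpi_{\mathbf k}(\eta)\zeta_{-\mathbf k}\rangle'$ the correlator (B.7). Contracting each of the three vertices once gives

$$
\langle\zeta^3\rangle'=\int_0^\infty\frac{d\eta}{\eta^4}\left\{\frac{K_3}{n_0^2}R_1R_2R_3+\sum_{\rm cyc}\left[\frac{R_1R_2}{n_0}\,\delta\mathcal K_2[F_3]+2R_1\,\mathcal Q[F_2,F_3]\right]\right\}. \tag{3.8}
$$

Here $\mathcal Q[\cdot,\cdot]$ is the symmetric bilinear form of $\mathcal Q$, the triangle is not folded, and a convergence factor $e^{-0\eta}$ is understood.

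We have $F\sim\mathcal P$ and $R^2K_2/n_0\sim s\mathcal P$. The second and third terms therefore contribute $O(s)$ and $O(g\sum N_f)$ to $S$. Friction changes the first term by $O(\gamma\tilde\lambda s(1-s))$, which is $O(1)$ by (2.8) and (3.2).

Thus, at bounded $g\sum N_f$, Eq. (3.6) is the only part of $S$ that grows with $\tilde\lambda$. The Standard Model has $\sum N_f=21$ massive charged fermions, so $g\sum N_f\lesssim2$ for $\lambda\le\Lambda$. Our bound is not meant for $g\sum N_f\gg1$, where strong friction can itself enhance $f_{\rm NL}$ [12].

## 4 Result and implications

**The largest signal.** Eq. (3.5) gives $I_3(k,k,k)/k^3=\frac13+\frac14\ln3\simeq0.608$. Inserting this in (3.6) gives the first formula in (1.2). Since $|K_3|\le K_2$ and $s(1-s)\le1/4$, it follows that $|f_{\rm NL}|\le0.33\,\tilde\lambda$.

To eliminate $\tilde\lambda$, use $\mathcal P_{\rm vac}=(1-s)\mathcal P$ in the form

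$$
\tilde\lambda^4=\frac{(\lambda/\Lambda)^2}{4\pi^2Zc_s^3\,(1-s)\mathcal P}. \tag{4.1}
$$

We have $(Zc_s^3)^2=(1+gA/3)^3/(1+gA)\ge1$. The function $s(1-s)^{3/4}$ is largest at $s=4/7$. The leading amplitude therefore obeys

$$
|f_{\rm NL}|\le\frac{20}{3\pi}\left(\frac13+\frac{\ln3}4\right)\frac47\left(\frac37\right)^{3/4}\frac{(\lambda/\Lambda)^{1/2}}{(4\pi^2\mathcal P)^{1/4}}\simeq23\left(\frac\lambda\Lambda\right)^{1/2}. \tag{4.2}
$$

The masses and multiplicities have dropped out. The bound is approached when $s=4/7$ and all $q_f\ll1$.

**Comparison with one loop.** For $Z=c_s=1$ and $\gamma\ll1$, Eqs. (3.2) and (3.6) become

$$
\frac s{(1-s)^2}=\frac{8\pi}3K_2\,\mathcal P\tilde\lambda^5,\qquad S=(1-s)^3\,S_{\rm 1\text{-}loop},\qquad S_{\rm 1\text{-}loop}=16\,\mathcal P\tilde\lambda^6K_3\frac{I_3}{k_1k_2k_3}. \tag{4.3}
$$

Here $S_{\rm 1\text{-}loop}$ is the result obtained by identifying the observed spectrum with the vacuum one, as in [6,7]. The table evaluates (4.3) at the one-loop peak $q_f=(1-1/\sqrt3)/2$. In each row $\lambda<\Lambda$ and $\gamma<0.04$.

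| $N_f$ | $\tilde\lambda$ | one-loop $f_{\rm NL}$ | $s$ | resummed $f_{\rm NL}$ |
|---|---|---|---|---|
| 1 | 40 | 9 | 0.19 | 4.7 |
| 1 | 60 | 102 | 0.52 | 11 |
| 3 | 60 | 306 | 0.68 | 9.7 |

The correction is already a factor of two at $\tilde\lambda=40$. At $\tilde\lambda=60$, colour lowers the signal, whereas at one loop it would triple it.

**The Higgs minimum.** Take $\lambda=\Lambda$ and treat the $b$ and $\tau$ as one species with $N_f=4$, omitting the other fermions. The condition $s=4/7$ gives $\tilde\lambda\simeq73$ and $K_2=2\pi/\tilde\lambda$. Hence $q_f\simeq0.022$, $m_f\simeq0.7H$ and

$$
f_{\rm NL}\simeq22. \tag{4.4}
$$

For Yukawa couplings of order $10^{-2}$ this corresponds to $v_{\rm UV}\sim10^2H$, within the window favoured in [1]. The new minimum can therefore give a bispectrum of order twenty, and in that case the fermions source more than half of the observed power. Values of $100$ are out of reach for $\lambda\le\Lambda$.

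**Mass ratios.** Ref. [1] proposed to identify the Higgs minimum through the relation $m_i/m_j=y_i/y_j$. This information is also present in the smooth correlators.

By (3.3), their amplitudes are proportional to $K_n\delta^n$, with $\delta=8\pi^2\tilde\lambda\mathcal P_{\rm vac}$. The sequence with $n\ge3$ fixes the generating function (2.5) up to a polynomial, a normalization and a rescaling of $z$. Its singularities lie at

$$
z=-\ln(e^{w_f}-1)+i\pi(2j+1),\qquad j\in\mathbb Z. \tag{4.5}
$$

Their imaginary spacing fixes the rescaling, and their real parts then fix every $w_f$. The mass ratios are $\sqrt{w_i/w_j}$. This is a statement of principle, since each additional leg costs a factor of order $\tilde\lambda\sqrt{\mathcal P}$ in signal-to-noise.

The main omission for the Standard Model is gauge-boson exchange during the crossing, particularly for quarks. It remains to be computed.

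## A Calculation of the influence functional

### A.1 In-in formalism

We use conformal coordinates and flat contractions. Rescale a fermion by $a^{3/2}$ and remove (1.1) with the rotation $e^{-i\gamma_5\phi/\Lambda}$. With $\theta=2\phi/\Lambda$, the Dirac equation becomes

$$
i\sigma^\mu\partial_\mu\psi_R=am\,e^{i\theta}\psi_L,\qquad i\bar\sigma^\mu\partial_\mu\psi_L=am\,e^{-i\theta}\psi_R. \tag{A.1}
$$

The two branches have $\theta_\pm=\theta\pm\chi/2$.

We hold the smooth functions $\phi/\dot\phi_0$ and $\chi$ fixed as $\tilde\lambda\to\infty$, with $\chi$ of compact support. Then $\partial\theta=O(\tilde\lambda)$ and $m=O(\tilde\lambda^{1/2})$. We assume that $\phi/\dot\phi_0$ is close enough to $t$ that $\sigma>0$, the crossing surfaces below are spacelike, and the rays have no caustics. This suffices to generate all correlators.

Each branch evolves the vacuum into a Slater determinant. Their overlap is

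$$
e^{iS_{\rm IF}}=\det O,\qquad O_{\ell\ell'}=\int d^3x\;\psi_\ell^{-\dagger}\psi_{\ell'}^{+}. \tag{A.2}
$$

The index $\ell$ runs over the initially filled modes, and the slice lies to the future of the support of $\chi$.

### A.2 Fermion mode functions

**The crossing surface.** Let $B_\mu=\partial_\mu\phi/\Lambda$. The filled modes start as massless waves $e^{i\ell\cdot x}$, with $\ell$ null and future directed.

A left-handed wave drives $\psi_R$ with local wavevector $\ell+2B$. This is timelike, so the wave never resonates. A right-handed wave drives $\psi_L$ with wavevector $r=2B-\ell$, which is null on the surface

$$
\Sigma_\ell:\quad D\equiv B\cdot\ell-B^2=0. \tag{A.3}
$$

On $\Sigma_\ell$ we can write $\ell=|B|(u+n)$ and $r=|B|(u-n)$, with $u$ and $n$ normalized in the flat metric. Then

$$
-\ell\cdot\partial D=\ell^\mu r^\nu\partial_\mu B_\nu=a^2B^2\sigma. \tag{A.4}
$$

The Christoffel terms in $\sigma$ cancel in the last equality because $\ell+r=2B$ and $\ell\cdot B=r\cdot B=\ell\cdot r/2=B^2$. Since $\sigma>0$, each ray crosses $\Sigma_\ell$ once.

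**The outgoing wave.** Let $S_\ell$ solve the eikonal equation $(\partial S_\ell)^2=0$, with $S_\ell=\theta-\ell\cdot x$ and $\partial S_\ell=r$ on $\Sigma_\ell$. The phase mismatch $\Phi=\theta-\ell\cdot x-S_\ell$ vanishes on $\Sigma_\ell$ together with its gradient.

Differentiating the eikonal equation gives $r^\nu\partial_\mu\partial_\nu S_\ell=0$ there. Hence $\ell^\mu r^\nu\partial_\mu\partial_\nu\Phi=2a^2B^2\sigma$. We may therefore write $\Phi=z^2$, where $z$ is a smooth coordinate that increases across $\Sigma_\ell$ and satisfies

$$
(\ell\cdot\partial z)(r\cdot\partial z)=a^2B^2\sigma\quad\text{on }\Sigma_\ell. \tag{A.5}
$$

**The transition layer.** Choose massless spinors with $U^\dagger\sigma^\mu U=2\ell^\mu$ and $V^\dagger\bar\sigma^\mu V=2r^\mu$. They obey $|U^\dagger V|^2=2\ell\cdot r=4B^2$, and we choose $U^\dagger V$ positive. Set

$$
\psi_R=\frac{e^{i\ell\cdot x}F_R(z)\,U}{\sqrt{\ell\cdot\partial z}},\qquad \psi_L=\frac{e^{-iS_\ell}F_L(z)\,V}{\sqrt{r\cdot\partial z}}. \tag{A.6}
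$$

Projecting (A.1) on $U^\dagger$ and $V^\dagger$ and using (A.5) gives

$$
iF_R'=\frac m{\sqrt\sigma}\,e^{iz^2}F_L,\qquad iF_L'=\frac m{\sqrt\sigma}\,e^{-iz^2}F_R. \tag{A.7}
$$

The layer $|z|\sim1$ has thickness $\tilde\lambda^{-1/2}$. We have dropped derivatives tangent to $\Sigma_\ell$, the variation of the coefficients across the layer, and spinor components orthogonal to $U$ and $V$. Each is smaller by $\tilde\lambda^{-1/2}$.

Eq. (A.7) is the Landau–Zener system. Starting from $|F_R|=1$ and $F_L=0$, it ends with $|F_R|^2=e^{-\pi m^2/\sigma}$ [8]. The fluxes of the two waves through $\Sigma_\ell$ are $2|F_{R}|^2$ and $2|F_{L}|^2$. A fraction $q=1-e^{-\pi m^2/\sigma}$ of the incoming flux is thus converted.

For $|z|\gg1$, the mixing angle is $O(1/|z|)$. The two waves then travel along their own rays and conserve their flux. The mass contributes only a slowly varying real phase, which is the same on both branches at leading order.

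**The two branches.** Across the layer, $\chi$ equals its value at the crossing point $x_*$, up to $O(\tilde\lambda^{-1/2})$. Replacing $\theta$ by $\theta\pm\chi/2$ in (A.7) leaves $F_R$ unchanged and multiplies $F_L$ by $e^{\mp i\chi(x_*)/2}$.

### A.3 The determinant

Label the incoming rays by $\mathbf y=\mathbf x-\hat{\boldsymbol\ell}\tau$, so that $\partial_{\boldsymbol\ell}(\ell\cdot x)=-\mathbf y$.

On $\Sigma_\ell$ we have $\partial_{\boldsymbol\ell}\Phi=2z\,\partial_{\boldsymbol\ell}z=0$, and therefore $\partial_{\boldsymbol\ell}S_\ell=\mathbf y$. Differentiating the eikonal equation with respect to $\boldsymbol\ell$ shows that $\partial_{\boldsymbol\ell}S_\ell$ is constant along the outgoing rays.

For $|\boldsymbol\ell'-\boldsymbol\ell|=O(1)$, both components of the overlap consequently carry the phase $e^{-i(\boldsymbol\ell'-\boldsymbol\ell)\cdot\mathbf y}$. Larger momentum differences are suppressed by non-stationary phase. Flux conservation turns each spatial integral into an integral over $\mathbf y$:

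$$
O_{\ell\ell'}\simeq\int d^3y\;e^{-i(\boldsymbol\ell'-\boldsymbol\ell)\cdot\mathbf y}\left[1-q+q\,e^{-i\chi(x_*)}\right]. \tag{A.8}
$$

The bracket varies on scales $O(1)$ in $\mathbf y$ and $O(\tilde\lambda)$ in $\boldsymbol\ell$. Products of such kernels are given by products of the brackets, up to $O(1/\tilde\lambda)$. Order by order in $\chi$, this yields

$$
\ln\det O\simeq\int\frac{d^3y\,d^3\ell}{(2\pi)^3}\,\ln\left[1-q+q\,e^{-i\chi(x_*)}\right]. \tag{A.9}
$$

Now insert $1=\int d\tau\,\delta(D)\,|\ell\cdot\partial D|/\ell^0$. In the rest frame of $B$ we have $\int d^3\ell\,\delta(D)/\ell^0=\int d\Omega_n$. Using (A.4) and $B^2=a^2b^2$, the measure becomes

$$
\frac{d^3y\,d^3\ell}{(2\pi)^3}\;\to\;dV\,\frac{b^2\sigma}{2\pi^2}\,\frac{d\Omega_n}{4\pi}. \tag{A.10}
$$

Summing over species gives (2.2).

The result is $O(\tilde\lambda^3)$, and the errors in the layer contribute $O(\tilde\lambda^{5/2})$ up to logarithms. Modes far from resonance have a level shift $\sim m^2/\lambda$, which differs between the branches by $\sim m^2\partial\chi/\lambda^2=O(1/\tilde\lambda)$. Their ultraviolet logarithm renormalizes the inflaton kinetic term, and the remainder is $O(\tilde\lambda^2\ln\tilde\lambda)$.

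## B Calculation of the correlators

### B.1 Vertices

Let $T=t+\varpi$, $X=(\nabla T)^2$ and $\varsigma=\sigma/\lambda$. An overbar denotes the average over $n$. Eq. (2.2) gives

$$
\langle\mathcal N\rangle=n_0\,X\,\overline{f(\varsigma)},\qquad f(\varsigma)=\sum_fN_f\,\varsigma\,(1-e^{-w_f/\varsigma}), \tag{B.1}
$$

with $f(1)=K_1$, $f'(1)=A$ and $f''(1)=-E$.

The identity $\bar\varsigma=\frac13\Box T+\nabla T\cdot\nabla X/(3X)$ is exact. With $X=(1+\dot\varpi)^2-(\partial\varpi)^2$ and $d\equiv\ddot\varpi+\dot\varpi-\frac13\partial^2\varpi$, it gives

$$
\bar\varsigma=1+d+\tfrac23\left[(\partial\varpi)^2-2\,\partial\varpi\cdot\partial\dot\varpi\right]+O(\varpi^3). \tag{B.2}
$$

At first order $\varsigma-\bar\varsigma=-n^in^j\varpi_{ij}$, where $\varpi_{ij}$ is the traceless part of $\partial_i\partial_j\varpi$. Its mean square is $\frac2{15}\varpi_{ij}\varpi_{ij}$.

The linear term of $X\bar f$ is $2K_1\dot\varpi+Ad$. Substituting it in (2.4) and dividing by $\dot\phi_0$ gives (2.7) and (2.8). The quadratic term is

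$$
\mathcal Q=K_1\left[\dot\varpi^2-(\partial\varpi)^2\right]+2A\,\dot\varpi\,d+\frac{2A}3\left[(\partial\varpi)^2-2\,\partial\varpi\cdot\partial\dot\varpi\right]-\frac E2\left[d^2+\frac2{15}\varpi_{ij}\varpi_{ij}\right]. \tag{B.3}
$$

The same expansion of the second cumulant replaces $K_2$ by $K_2+\delta\mathcal K_2$, where

$$
\delta\mathcal K_2=2K_2\dot\varpi+\Big[K_2+\sum_fN_fw_f(1-q_f)(2q_f-1)\Big]d. \tag{B.4}
$$

### B.2 Two-point function

In Fourier space, the left side of (2.7) is $\eta^2[\partial_\eta^2-(2\nu-1)\eta^{-1}\partial_\eta+c_s^2k^2]\varpi$. With $x=c_sk\eta$, the retarded Green function of the operator in brackets is

$$
G_k(\eta,\eta')=\frac\pi2\,\eta^\nu\eta'^{\,1-\nu}\left[J_\nu(x)Y_\nu(x')-Y_\nu(x)J_\nu(x')\right],\qquad \eta<\eta'. \tag{B.5}
$$

Taking $\eta\to0$ gives

$$
\zeta_{\mathbf k}=\int_0^\infty\frac{d\eta}{\eta^4}\,R_k\,(\xi+\mathcal Q)_{\mathbf k},\qquad R_k(\eta)=\frac{g\,\Gamma(\nu)}{2Z}\,\eta^3\left(\frac2x\right)^\nu J_\nu(x). \tag{B.6}
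$$

The noise satisfies $\langle\xi_{\mathbf k}(\eta)\xi_{-\mathbf k}(\eta')\rangle'=(K_2/n_0)\,\eta^4\delta(\eta-\eta')$. Its contribution to $F_k$ is therefore

$$
F_k(\eta)=-\frac{gK_2}{Zn_0}\int_\eta^\infty\frac{d\eta'}{\eta'^2}\,G_k(\eta,\eta')\,R_k(\eta'). \tag{B.7}
$$

The sourced spectrum is $(K_2/n_0)\int d\eta\,\eta^{-4}R_k^2$. The Weber–Schafheitlin integral [16] gives

$$
4^\nu\,\Gamma(\nu)^2\int_0^\infty dx\,x^{2-2\nu}J_\nu(x)^2=M(\nu),
$$

which yields the second term of (3.2).

### B.3 Time integrals

At $\nu=3/2$, we have $R_k=g(\sin x-x\cos x)/(Zc_s^3k^3)$. The $n$-th noise cumulant then contributes

$$
\frac{K_n}{n_0^{\,n-1}}\int\frac{d\eta}{\eta^4}\prod_jR_{k_j}=n_0c_s^3K_n\,\delta^n\,\frac{I_n}{\prod_jk_j^3},\qquad \delta=\frac g{n_0Zc_s^3}=8\pi^2\tilde\lambda\,\mathcal P_{\rm vac}. \tag{B.8}
$$

Since $I_2=\pi k^3/6$, the case $n=2$ reads $12\pi s\mathcal P=n_0c_s^3K_2\delta^2$. Eliminating $n_0$ gives (3.3).

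Any other diagram either replaces a factor $R/n_0\sim\tilde\lambda\mathcal P$ by $F\sim\mathcal P$, or joins two vertices by an internal line. Either operation costs $1/\tilde\lambda$ in this regime.

To evaluate $I_n$, write

$$
\sin x-x\cos x=\frac1{2i}\sum_{\epsilon=\pm}\epsilon\,(1-i\epsilon x)\,e^{i\epsilon x}.
$$

For each choice of signs, let $\omega=\sum_j\epsilon_jk_j$, and let $e_r$ be the elementary symmetric polynomials in the $\epsilon_jk_j$. Insert $\eta^\beta$ and continue analytically in $\beta$. Each choice of signs gives

$$
i\,(0-i\omega)^{-\beta}\sum_r\Gamma(r-3+\beta)\,e_r\,(\omega+i0)^{3-r}.
$$

The terms with $r\le3$ have a pole at $\beta=0$, with residue $\frac13\omega^3-e_2\omega+e_3=\frac13\sum_j\epsilon_jk_j^3$. This pole cancels in the sum over signs. The finite polynomial $\frac49\omega^3-e_2\omega$ survives the sum only for $n=3$. We obtain

$$
I_n=\frac{\delta_{n3}}3k_1k_2k_3+\frac i{(2i)^n}\sum_{\{\epsilon\}}\prod_j\epsilon_j\left[-\frac13\sum_j\epsilon_jk_j^3\,\ln(0-i\omega)+\sum_{r=4}^n\frac{(r-4)!\,e_r}{(\omega+i0)^{r-3}}\right]. \tag{B.9}
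$$

Under $\epsilon\to-\epsilon$, only $\ln|\omega|$ survives from the logarithm for odd $n$, and only its phase for even $n$. This gives $I_2$, (3.5) and (3.7).

## C Higher loops, early times and cross-checks

**Which diagrams are summed.** In terms of $\chi$ and $\varpi$, the full action is $\tilde\lambda^3$ times a functional that is fixed as $\tilde\lambda\to\infty$. Its tree diagrams contain any number of fermion loops joined by inflaton lines of momentum $\sim H$. These are the diagrams we have kept.

Inflaton loops with momenta up to $\sqrt\lambda$, where the local description ends, are controlled by the variance of $\varsigma$. This is $O(\tilde\lambda^3\mathcal P_{\rm vac}+\tilde\lambda^{5/2}s\mathcal P)$, which tends to zero by (3.2). An inflaton line with momentum $\sim\lambda$ costs $\lambda^2/\pi^2\Lambda^2=g$, with no extra factor of $N_f$. These estimates are the reason for the second condition in Section 2.3.

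**Light fermions and early times.** At order $m^2$ the noise and friction can be checked with the golden rule. The oscillating mass term in (A.1) creates a pair of total four-momentum $p$ at a rate $m^2p^2/8\pi$ per unit volume.

Without an inflaton, $p^2=4\lambda^2$. The rate is $m^2\lambda^2/2\pi$, which equals $n_0w$ as required.

Emission or absorption of an inflaton of physical momentum $k\gg1$ has $p^2=4\lambda(\lambda\mp k)$ and an extra factor $(2/\Lambda)^2/2k$. For $k<\lambda$, the inflaton occupation number obeys

$$
\dot n_k=\frac{m^2\lambda(\lambda-k)}{\pi\Lambda^2k}-\frac{2m^2\lambda}{\pi\Lambda^2}\,n_k. \tag{C.1}
$$

The damping rate equals $\gamma=2gw$ from (2.8).

Emission before the time $x=x_0$, with $1\ll x_0\ll\tilde\lambda$, changes the power by the fraction $2n_k=2m^2\lambda^2/(\pi\Lambda^2x_0)$. This equals the tail $2g\tilde\lambda w/x_0$ of the integral leading to (3.2). There is no emission for $k>\lambda$.

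At this order, then, times outside the local description contribute a fraction $O(\tilde\lambda^{-1/2})$ of the sourced power. At finite $w$ we rely on the same power counting, since the vertex remains $O(m/\Lambda)$ and the pair phase space $O(\lambda^2)$.

**Heavy fermions.** For $q\to1$, the noise vanishes. The identity $\nabla_\mu(b^2\nabla^\mu\phi)=3\Lambda b^2\bar\sigma$ shows that (2.2) is then the variation of the Lagrangian $N_fb^4/12\pi^2$. This is the pressure of a degenerate relativistic Fermi gas with chemical potential $b$. Accordingly, (2.8) gives $\gamma=0$, and $c_s^2\to1/3$ when the gas dominates.

**The one-loop bispectrum.** Set $N_f=1/2$ and $\bar n=1-q$ in (4.3). Then

$$
S_{\rm 1\text{-}loop}=8\,\mathcal P\tilde\lambda^6\,\bar n(1-\bar n)(2\bar n-1)\,\frac{I_3}{k_1k_2k_3}.
$$

This agrees in sign, normalization and shape with Eqs. (20) and (21) of Ref. [7].
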